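# A short proof of modulational stability and Whitham asymptotics for periodic waves of viscous conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the stability and asymptotic behavior theorems of Johnson, Noble, Rodrigues and Zumbrun in a single nonlinear iteration. We subtract the Whitham approximation, pass to a primitive, and define the phase by a local heat equation. The proof gives a better remainder under weaker regularity assumptions. It also shows that the effective initial datum in the original statement needs a quadratic correction.

## 1. Introduction

### Known results

Johnson, Noble, Rodrigues and Zumbrun [JNRZ, Theorems 1.10 and 1.12] studied diffusively spectrally stable periodic waves of $u_t+f(u)_x=u_{xx}$. They proved nonlinear stability under perturbations with different phase shifts at $\pm\infty$, and showed that the solution follows the second-order Whitham system. We refer throughout to the arXiv version of their paper.

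Stability under localized perturbations was proved earlier in [JZ1, JZ2]. The spectral meaning of the Whitham system is due to [Se, NR].

To my knowledge, [JNRZ] still contains the only proof of these theorems; see the survey [R]. Later work simplifies the control of regularity [Z], allows less localized data in the absence of conservation laws [dR, AdR], and extends the stability part to two dimensions [RW].

The proof in [JNRZ] desingularizes a Jordan block, estimates singular kernels acting on nonlocalized data, and defines the phase by an integral equation. A first iteration gives stability, and a second decomposition of the semigroup refines it. The quadratic coefficients are then computed and matched with those of the Whitham system in new coordinates. Two further iterations complete the comparison.

### What is new

Three devices replace these steps.

1. **Pass to a primitive.** The integrated linearization has no Jordan block at zero.
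2. **Let the phase correction solve a forced heat equation.** The resulting system is local and semilinear, and the added spectrum is exponentially stable.
3. **Subtract the Whitham approximation first.** The error is then localized, so ordinary heat-type bounds suffice. The ansatz uses exact waves, so no quadratic coefficient is computed.

We also improve the result. The remainder $\ln(2+t)(1+t)^{-3/4}$ in $L^p$ becomes $(1+t)^{-1+1/(2p)}$, a rate anticipated up to a factor $t^\eta$ in [JNRZ, Remark 2.1]. We need only $f\in C^3$ and $H^2$ data, and no special parametrization of the waves.

One formula in the original statement must be changed. The factor $1/\partial_x\Psi-1$ in the Whitham initial datum should be $1-\partial_x\Psi$. Section 6 proves that the statement fails with the printed factor.

Several ideas are borrowed. Primitives are classical for viscous shocks [G, MN]. Fixing a gauge by a parabolic equation is in the spirit of DeTurck [DT]. The Bloch approach to diffusive stability goes back to [S], and the use of the phase as a coordinate comes from [DSSS, JZ2]. As in [Z], we perform the energy estimate in the original coordinate. The only results used without proof are textbook facts on Fourier analysis, analytic perturbation theory and semilinear parabolic equations [K, He].

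## 2. Statement

### The wave

The equation in [JNRZ] is $u_t+\bar k(f(u)-\bar cu)_x=\bar k^2u_{xx}$, with a nonconstant 1-periodic steady solution of mean $\bar M$. Take $\bar k^2t$ as time, $u-\bar M$ as unknown, $k/\bar k$ as wave number, and $(f-\bar cu)/\bar k$ minus a constant as flux. We obtain

$$u_t+f(u)_x=u_{xx},\qquad u\in\mathbb R^n,\tag{1}$$

with a 1-periodic steady solution $U$ satisfying $U'=f(U)$ and $\int_0^1U=0$. By ODE uniqueness, $U'$ never vanishes.

Let $Lv=v''-(df(U)v)'$. For an operator $T$ with periodic coefficients, $T_\xi=e^{-i\xi y}Te^{i\xi y}$ acts on 1-periodic functions. The hypotheses are those of [JNRZ], with less smoothness.

- **(H1)** $f\in C^3$.
- **(H2)** For $w=(M,k-1)$ near $0\in\mathbb R^{n+1}$, equation (1) has solutions $U^w(kx+\omega(w)t)$, where $U^w$ is 1-periodic with mean $M$ and $U^0=U$. The maps $\omega$ and $(y,w)\mapsto U^w(y)$ are $C^3$.
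- **(H3)** Let $H(w)=\big(\int_0^1f(U^w),-\omega(w)\big)$. The matrix $A=dH(0)$ has distinct eigenvalues $a_j$.
- **(D1)** The spectrum of $L$ lies in $\{\operatorname{Re}\lambda<0\}\cup\{0\}$.
- **(D2)** For some $c>0$ and all $|\xi|\le\pi$, the spectrum of $L_\xi$ lies in $\{\operatorname{Re}\lambda\le-c\xi^2\}$.
- **(D3)** Zero is an eigenvalue of $L_0$ of algebraic multiplicity $n+1$.

Note that $H(0)=0$. Let $Q_j$ be the eigenprojections of $A$, and let $\ell$ be the last coordinate on $\mathbb R^{n+1}$. Put

$$E=(I_n,U),\qquad \Lambda=\partial_y^2-df(U)\partial_y,\qquad \Lambda'=2\partial_y-df(U).$$

Here $E$ is an $n\times(n+1)$ matrix. We have $E'=U'\ell$, $\Lambda E=0$ and $\Lambda_\xi=\Lambda+i\xi\Lambda'+(i\xi)^2$.

### The Whitham system

Let $P^0(\cdot,w)$ be the mean-zero primitive of $(U^w-M)/k$. The integrated profile equation says that $P=P^0$ solves

$$k^2P_{yy}+(I,P_y)H(w)=f(M+kP_y).\tag{2}$$

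Differentiating at $w=0$ shows that $Y_0=\partial_wP^0(\cdot,0)$ satisfies

$$\Lambda Y_0+\Lambda'E=-EA.\tag{3}$$

The next order of the WKB expansion is the cell problem

$$\Lambda P_1+\Lambda'Y+E+YA=ED_0\tag{4}$$

for a periodic matrix $P_1$. Lemma 1 shows that for $Y=Y_0$ it is solvable for exactly one constant matrix $D_0$, which we call $D^*$.

This is the value at $w=0$ of the matrix $(d_{ij})$ of [JNRZ, Appendix B.1]. Indeed, put $g=P_1'+Y_0$ and note that $U_w:=\partial_wU^w|_{w=0}=E+Y_0'$. By (3), the derivative and the mean of (4) are

$$Lg=U'\ell(D^*-I)-\Lambda'U_w-U_wA,\qquad (I,0)D^*=(I,0)-\int_0^1df(U)g.$$

These are the equations defining $(d_{ij})$ there, written with a mean-zero corrector.

Call a real $C^3$ matrix function $D(w)$ *admissible* if $D_0:=D(0)$ satisfies

$$Q_jD_0Q_j=Q_jD^*Q_j=:b_jQ_j\quad\text{for all }j.$$

Both $(d_{ij})$ and its canonical representative $B=\sum b_jQ_j$, called $\tilde B_*$ in [JNRZ], are admissible. The Whitham system for $W=(\mathcal M_W,\kappa_W-1)$ and its phase is

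$$W_t+H(W)_x=(D(W)W_x)_x,\qquad \partial_t\Psi_W=\ell\big(D(W)W_x-H(W)\big).\tag{5}$$

### The theorem

Let $u_0$ and $h_0$ satisfy

$$\|d_0\|_{L^1\cap H^2}+\|h_0'\|_{L^1\cap H^2}\le\varepsilon,\qquad d_0:=u_0(\cdot-h_0)-U.$$

Set $\Psi_0=(\mathrm{Id}-h_0)^{-1}$ and $\psi_\infty=\frac12(h_0(-\infty)+h_0(\infty))$. The data for (5) are

$$W_0=\big(u_0-\Psi_0'\,U(\Psi_0),\ \Psi_0'-1\big),\qquad \Psi_W(0)=\Psi_0.\tag{6}$$

Then $\partial_x\Psi_W=\kappa_W$ for all time. Also $\|W_0\|_{L^1\cap H^2}\lesssim\varepsilon$, because

$$W_0=\Big(d_0-\frac{h_0'}{1-h_0'}U,\ \frac{h_0'}{1-h_0'}\Big)\circ\Psi_0 .$$

Write $\langle t\rangle=1+t$, and write $g=\mathcal O_\gamma$ if

$$\|g(t)\|_p\lesssim\varepsilon\langle t\rangle^{-\gamma+1/(2p)}\qquad(t\ge0,\ 2\le p\le\infty).$$

Exponents add under products. The classes are preserved by changes of the space variable with derivative in $[\frac12,2]$.

**Theorem.** *Assume (H1)–(H3) and (D1)–(D3). Let $D$ be admissible and $\eta>0$.*

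**(i)** *Suppose that*

$$|e^{-t(i\xi A+\xi^2D_0)}|\lesssim e^{-c\xi^2t}\qquad(\xi\in\mathbb R,\ t\ge0),\tag{P}$$

*which always holds for $D=B$. For small $\varepsilon$, problem (5)–(6) has a solution $W\in C([0,\infty);H^2)$ with*

$$\|\partial_x^jW(t)\|_2\le C_0\varepsilon\langle t\rangle^{-1/4-j/2},\qquad j=0,1,2.\tag{W}$$

**(ii)** *Whether or not (P) holds, let $W\in C([0,\infty);H^2)$ be any solution of (5)–(6) satisfying (W). If $\varepsilon$ is small, depending on $\eta$ and $C_0$, then (1) has a global solution $u$ with datum $u_0$. There are functions $\mathcal M$ and $\Psi$, with $\Psi(0)=\Psi_0$, such that $\mathcal W=(\mathcal M,\Psi_x-1)$ satisfies*

$$u-U^{\mathcal W}(\Psi)=\mathcal O_1,\tag{7}$$

$$\mathcal W-W=\mathcal O_{1-\eta},\qquad \Psi-\Psi_W=\mathcal O_{1/2-\eta},\tag{8}$$

$$\mathcal W,\ \Psi_t=\mathcal O_{1/2},\qquad \|\Psi(t)-\mathrm{Id}-\psi_\infty\|_\infty\lesssim\varepsilon.\tag{9}$$

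Condition (P) is a strict stability condition of the type in [MP]. In [JNRZ, Appendix C], existence and decay of $W$ are taken from Kawashima's theory [Ka]. Here they are isolated in (W) and proved in part (i).

### Recovering the original statements

Put $\psi=\mathrm{Id}-\Psi^{-1}$ and $\tilde M=\mathcal M\circ\Psi^{-1}$. Then $\psi(0)=h_0$ and

$$\psi\circ\Psi=\Psi-\mathrm{Id},\qquad \psi_x\circ\Psi=1-1/\Psi_x,\qquad \psi_t\circ\Psi=\Psi_t/\Psi_x.$$

Hence (7)–(9) give

$$u(\cdot-\psi)-U^{(\tilde M,\,1/(1-\psi_x)-1)}=\mathcal O_1,\qquad u-U^W(\Psi_W)=\mathcal O_{1/2-\eta},$$

$$u(\cdot-\psi)-U,\ \psi_x,\ \psi_t,\ \tilde M=\mathcal O_{1/2},\qquad \|\psi-\psi_\infty\|_\infty+\|u-U(\cdot+\psi_\infty)\|_\infty\lesssim\varepsilon.$$

In particular $\|u-U\|_\infty\lesssim\varepsilon+\operatorname{dist}(\psi_\infty,\mathbb Z)$. The printed $U(\cdot-\psi_\infty)$ is a sign misprint, as constant $h_0$ shows.

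Finally,

$$|\psi(\Psi(x))-\psi(x)|\le\int_{|s|\le\|\psi\|_\infty}|\psi_x(x+s)|\,ds.$$

This gives $u-U(\cdot+\psi)=\mathcal O_{1/2}$, with a factor $1+|\psi_\infty|$ in the constant. The proof in [JNRZ] normalizes $\psi_\infty=0$.

Together with (7) and (8), these are all the conclusions of [JNRZ, Theorems 1.10 and 1.12]. For the stability theorem, take $D=B$ and $\eta=1/8$.

From now on $0<\eta\le1/8$, without loss of generality. The letter $c$ denotes positive constants.

## 3. The linear problem

Define $\mathcal L=\partial_y^2-\mathcal A(y)\partial_y$ on functions $V=(z,\varphi)$ with values in $\mathbb R^n\times\mathbb R$. The periodic matrix $\mathcal A$ is determined by

$$E\mathcal A=df(U)E-2E',\qquad \ell\mathcal A=-(U')^TE.\tag{10}$$

The change of unknown $V\mapsto(EV,\varphi)$ is invertible. Since $\Lambda E=0$, it makes $\mathcal L$ triangular:

$$E\mathcal LV=\Lambda(EV),\qquad \ell\mathcal LV=(\partial_y^2-|U'|^2)\varphi+U'\cdot(EV)_y.\tag{11}$$

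**Lemma 1.** *The matrix $D^*$ is well defined, the $a_j$ are real, and $b_j>0$. Let $D$ be admissible. Then there are $\xi_0>0$ and a real matrix $C$ with the following properties.*

*(a) For $|\xi|\le\xi_0$, the operator $\mathcal L_\xi$ has $n+1$ eigenvalues near zero, with Riesz projection $\Pi(\xi)$. All other spectrum of $\mathcal L_\xi$, for $|\xi|\le\pi$, lies in $\{\operatorname{Re}\lambda\le-c\}$.*

*(b) The columns of an $H^2_{\rm per}$-valued analytic matrix $q(\xi)=I+i\xi X+O(\xi^2)$ form a basis of $\operatorname{Ran}\Pi(\xi)$, and*

$$\mathcal L_\xi q=q\,m(\xi),\qquad m(0)=0,\qquad |e^{tm(\xi)}|\lesssim e^{-c\xi^2t},\qquad \overline{q(\xi)}=q(-\xi).$$

*(c) The matrix $Y:=EX$ equals $Y_0+EC$, and (4) has a real periodic solution $P_1$ for this $Y$ and $D_0=D(0)$.*

*Proof.* For $0<|\xi|\le\pi$, the operator $\partial_y+i\xi$ is invertible on periodic functions, and $L_\xi(\partial_y+i\xi)=(\partial_y+i\xi)\Lambda_\xi$. So $L_\xi$ and $\Lambda_\xi$ have the same eigenvalues, with algebraic multiplicities. Continuity of Riesz projections extends this to $\xi=0$.

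The $n+1$ columns of $E$ are independent elements of $\ker\Lambda_0$. By (D3) they span the generalized kernel. Therefore, for periodic $g$ and constant $a$,

$$\Lambda g=Ea\quad\Longrightarrow\quad a=0\ \text{ and }\ g\in E\,\mathbb C^{n+1}.\tag{12}$$

In particular, $D^*$ is unique if it exists.

By (11), the spectrum of $\mathcal L_\xi$ is the union, with multiplicities, of those of $\Lambda_\xi$ and $(\partial_y+i\xi)^2-|U'|^2$. The latter operator is self-adjoint and at most $-\min|U'|^2<0$. The operators $\mathcal L_\xi$ are uniformly sectorial with compact resolvent, so (D1)–(D3) give (a).

The range of $\Pi(0)$ consists of the constants. Apply $\Pi(\xi)$ to the standard basis to obtain an analytic basis $q(\xi)$ with $q(0)=I$ and $\overline{q(\xi)}=q(-\xi)$. Define $m$ by $\mathcal L_\xi q=qm$ and expand, with real coefficients,

$$Eq=E+i\xi Y+(i\xi)^2P_1+\cdots,\qquad m=-i\xi\hat A+(i\xi)^2\hat D+\cdots.$$

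By (11), $\Lambda_\xi Eq=Eq\,m$. At first order this reads $\Lambda Y+\Lambda'E=-E\hat A$. Comparing with (3) and using (12), we get $\hat A=A$ and $Y=Y_0+EC'$ for a constant matrix $C'$. At second order it is (4) with $D_0=\hat D$.

Multiplying $q$ on the right by $I+i\xi C$ adds $EC$ to $Y$ and $CA-AC$ to $\hat D$. Doing so with $C=-C'$, we arrange $Y=Y_0$. Thus $D^*$ exists and equals $\hat D$.

By (H3), $m(\xi)/(i\xi)$ is analytically diagonalizable near $0$. The eigenvalues of $m$ are $-ia_j\xi-b_j\xi^2+O(\xi^3)$. Applying (D2) for both signs of $\xi$ shows that $a_j$ is real. Hence $b_j$ is real, and (D2) gives $b_j>0$ and the bound on $e^{tm}$.

Finally, multiply $q$ by $I+i\xi C$ with

$$C=\sum_{j\ne l}\frac{Q_j(D_0-D^*)Q_l}{a_l-a_j},$$

decreasing $\xi_0$ if necessary. Admissibility gives $D^*+CA-AC=D_0$, which proves (b) and (c). ∎

Fix $D$ and the objects given by Lemma 1. The next lemma is the only estimate we need for a periodic-coefficient equation.

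**Lemma 2.** *Suppose that the real function $\tilde V$ solves $\tilde V_t=\mathcal L\tilde V+N$ on $[0,T]$, with*

$$\|\tilde V(0)\|_{L^1\cap H^2}\le\delta,\qquad \|N\|_1\le\delta\langle t\rangle^{-1+\eta},\qquad \|N\|_2\le\delta\langle t\rangle^{-5/4+\eta}.$$

*Then $\tilde V=\sigma+X\sigma_y+\rho$ with real $\sigma$ and $\rho$. With $\delta$ in place of $\varepsilon$, and uniformly in $T$,*

$$\sigma=\mathcal O_{1/2-\eta},\qquad \sigma_y=\mathcal O_{1-\eta},\qquad \sigma_{yy},\rho,\rho_y=\mathcal O_1,\qquad \sigma_t,\sigma_{yt}=\mathcal O_{1/2}.$$

*Proof.* The Bloch transform $\check g(\xi,y)=\sum_je^{-i\xi(y+j)}g(y+j)$ identifies $H^s(\mathbb R)$ with $L^2(-\pi,\pi;H^s_{\rm per})$ and turns $\mathcal L$ into $\mathcal L_\xi$.

Write $\Pi(\xi)\check g(\xi)=q(\xi)\gamma(\xi)$. The entries of $\gamma$ are inner products of $\check g(\xi)$ with the dual basis of $\operatorname{Ran}\Pi(\xi)^*$, which is uniformly bounded in $H^2_{\rm per}\subset L^\infty$. Hence $\|\gamma\|_\infty\lesssim\|g\|_1$ and $\|\gamma\|_2\lesssim\|g\|_2$. Define the real operator

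$$S(t)g=\frac1{2\pi}\int_{|\xi|<\xi_0}e^{i\xi y}e^{tm(\xi)}\gamma(\xi)\,d\xi .$$

Then

$$e^{t\mathcal L}=(1+X\partial_y)S(t)+S_1(t)+S_2(t).$$

Here $S_1$ is the same integral with the extra factor $q-I-i\xi X=O(\xi^2)$, and $S_2$ is the contribution of the remaining spectrum.

For $r\in\{1,2\}$ and $2\le p\le\infty$, the Hausdorff–Young inequality and Parseval's identity give

$$\|\partial_y^jS(t)g\|_p\lesssim\langle t\rangle^{-\frac j2-\frac12(\frac1r-\frac1p)}\|g\|_r,$$

$$\|\partial_y^2S(t)g\|_{H^2}+\|S_1(t)g\|_{H^2}\lesssim\langle t\rangle^{-\frac34-\frac1{2r}}\|g\|_r.$$

By Lemma 1(a) and compactness in $\xi$, we can represent $S_2$ by a resolvent integral over one sectorial contour in the open left half-plane. This gives $\|S_2(t)\|_{L^2\to H^j}\lesssim t^{-j/2}e^{-ct}$ for $j=0,2$. Since $S_2$ commutes with $\mathcal L$, and $\|g\|_{W^{1,p}}\lesssim\|g\|_2^{1/4}\|g\|_{H^2}^{3/4}$,

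$$\|S_2(t)g\|_{W^{1,p}}\lesssim e^{-ct}\min\big(t^{-3/4}\|g\|_2,\ \|g\|_{H^2}\big).$$

Set $\sigma=S(t)\tilde V(0)+\int_0^tS(t-s)N(s)\,ds$, and define $\rho$ likewise with $S_1+S_2$. Use $r=1$ for the datum and for $s<t/2$, and $r=2$ for $s>t/2$. For $j=0,1$ we obtain

$$\|\partial_y^j\sigma\|_p\lesssim\delta\langle t\rangle^{-\frac{j+1}2+\frac1{2p}+\eta}+\delta\langle t\rangle^{-\frac54+\eta}\int_0^{t/2}\langle s\rangle^{-\frac j2-\frac14+\frac1{2p}}ds\lesssim\delta\langle t\rangle^{-\frac{j+1}2+\frac1{2p}+\eta}.$$

The same splitting gives

$$\|\sigma_{yy}\|_p+\|\rho\|_{W^{1,p}}\lesssim\delta\langle t\rangle^{-5/4+\eta}\ln(2+t)\lesssim\delta\langle t\rangle^{-1}.$$

Finally, $\sigma_t=m(-i\partial_y)\sigma+S(0)N$ has bounded frequencies, and $|m(\xi)|\lesssim|\xi|$. Therefore

$$\|\sigma_t\|_{H^2}\lesssim\|\sigma_y\|_2+\|N\|_2\lesssim\delta\langle t\rangle^{-1/2}.\qquad∎$$

## 4. The Whitham solution

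This section contains standard constant-coefficient arguments. Let $\Sigma(t)$ have symbol $e^{-t(i\xi A+\xi^2D_0)}$, and put $H_2(W)=H(W)-AW$. Then (5) reads

$$W_t+AW_x-D_0W_{xx}=\mathcal N_x,\qquad \mathcal N=-H_2(W)+(D(W)-D_0)W_x.$$

**Proof of part (i).** For $D=B$ the symbol is $\sum_je^{-t(ia_j\xi+b_j\xi^2)}Q_j$, so (P) holds by Lemma 1.

Now assume (P). Let $[g]_t$ be the norm of $g$ in $L^2(\mathbb R\times(t,\infty))$, and set

$$\|W\|_*=\sup_{t\ge0}\Big(\sum_{j\le2}\langle t\rangle^{1/4+j/2}\|\partial_x^jW(t)\|_2+\langle t\rangle^{5/4}[W_{xxx}]_t\Big).$$

This norm controls $\langle t\rangle^{1/2}\|W\|_\infty$ and $\langle t\rangle\|W_x\|_\infty$. On a small ball, the product rule therefore gives

$$\langle t\rangle^{1/2}\|\mathcal N(t)\|_1+\sum_{j\le2}\langle t\rangle^{1/4+j/2}[\partial_x^j\mathcal N]_t\lesssim\|W\|_*^2.$$

Since $H,D\in C^3$, the corresponding Lipschitz bound holds for differences.

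By (P) and Plancherel's theorem,

$$\|\partial_x^j\Sigma(t)g\|_2\lesssim t^{-1/4-j/2}\|g\|_1,\qquad \|\Sigma(t)g\|_2+[\partial_x\Sigma g]_0\lesssim\|g\|_2.$$

For $I_\tau(t)=\int_\tau^t\Sigma(t-s)g_x(s)\,ds$, the Cauchy–Schwarz and Young inequalities in time, at fixed $\xi$, give

$$\sup_{t\ge\tau}\|I_\tau(t)\|_2+[\partial_xI_\tau]_\tau\lesssim[g]_\tau.$$

Apply this to $g=\partial_x^j\mathcal N$, with $\tau=0$ if $t\le1$ and $\tau=t/2$ otherwise. In the second case, use the $L^1$ bound for the datum and for $s<t/2$. We find that the Duhamel map has norm $\lesssim\varepsilon+\|W\|_*^2$ and is a contraction on a ball of radius $O(\varepsilon)$. ∎

For a second datum $W_0^*$ of size $O(\varepsilon)$, the same contraction gives

$$\|W^*-W-\Sigma(\cdot)(W_0^*-W_0)\|_*\lesssim\varepsilon\|W_0^*-W_0\|_{L^1\cap H^2}.\tag{13}$$

This is used only in Section 6.

### Smoothing

From now on assume only (W). By interpolation, $W=\mathcal O_{1/2}$ and $W_x=\mathcal O_1$.

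By (H3) and admissibility, $-i\xi A-\xi^2D_0$ is analytically diagonalizable for small $\xi$. Its eigenvalues are $-ia_j\xi-b_j\xi^2+O(\xi^3)$, with real parts at most $-c\xi^2$. Let $J$ be a Fourier multiplier whose symbol is smooth, real, even, supported in this region, and equal to $1$ near $0$.

Then $1-J=\partial_x^2\mathcal K$, where $\mathcal K$ is convolution with $\frac12(|x|-J|x|)$. This kernel and its derivative are bounded and rapidly decreasing. So $\mathcal K$ and $\partial_x\mathcal K$ are bounded on every $L^p$. Put

$$w=(M,k-1)=JW,\qquad \Theta=J\Psi_W,\qquad \Gamma=J\big(D(W)W_x-H(W)\big).$$

Then $w_t=\Gamma_x$, $\Theta_t=\ell\Gamma$ and $\Theta_x=k$. Moreover,

$$w,\Gamma=\mathcal O_{1/2},\qquad w_x,\ w_{xx},\ W-w,\ \Psi_W-\Theta=\mathcal O_1.\tag{14}$$

We collect the negligible quantities in

$$\beta=(r,\ w_t+Aw_x,\ w_{xx},\ w_{xxx},\ w_{xt}),\qquad r=\Gamma+H(w)-D_0w_x.$$

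**Lemma 3.** *We have*

$$\|w\|_1\lesssim\varepsilon,\qquad \|\beta\|_1\lesssim\varepsilon\langle t\rangle^{-1+\eta},\qquad \|\beta\|_{H^1}\lesssim\varepsilon\langle t\rangle^{-5/4}.$$

*Proof.* The symbol of $\partial_x^jJ\Sigma(t)$ is a sum of terms $e^{-ia_l\xi t}g(\xi)$ with

$$\|g\|_2\lesssim\langle t\rangle^{-j/2-1/4},\qquad \|g'\|_2\lesssim\langle t\rangle^{-j/2+1/4}.$$

The inequality $\|\mathcal F^{-1}g\|_1^2\lesssim\|g\|_2\|g'\|_2$ gives $\|\partial_x^jJ\Sigma(t)\|_{L^1\to L^1}\lesssim\langle t\rangle^{-j/2}$.

By (W),

$$\|\mathcal N\|_1\lesssim\varepsilon\langle t\rangle^{-1/2},\qquad \|\mathcal N_x\|_1\lesssim\varepsilon\langle t\rangle^{-1},\qquad \|\mathcal N_x\|_2\lesssim\varepsilon\langle t\rangle^{-5/4}.$$

Duhamel's formula now yields $\|w\|_1\lesssim\varepsilon+\varepsilon\int_0^t\langle t-s\rangle^{-1/2}\langle s\rangle^{-1/2}ds\lesssim\varepsilon$, and

$$\|w_{xx}\|_1\lesssim\frac{\varepsilon}{\langle t\rangle}+\int_0^{t/2}\frac{\varepsilon\,ds}{\langle t-s\rangle^{3/2}\langle s\rangle^{1/2}}+\int_{t/2}^t\frac{\varepsilon\,ds}{\langle t-s\rangle\langle s\rangle}\lesssim\varepsilon\langle t\rangle^{-1+\eta}.$$

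The $L^2$ bound on $w_{xx}$ is part of (W). We have $w_t+Aw_x=D_0w_{xx}+J\mathcal N_x$, and further $x$-derivatives cost nothing by Bernstein's inequality. This handles every entry of $\beta$ except $r$.

For $r$, use

$$r=\big(H_2(w)-H_2(W)\big)+(1-J)H_2(W)+J\big((D(W)-D_0)W_x\big).$$

Since $\|(1-J)g\|_p\lesssim\|g_x\|_p$, we get $\|r\|_1\lesssim\|W\|_2\|W_x\|_2$ and $\|r\|_2\lesssim\|W\|_\infty\|W_x\|_2$. The identity $r_x=H_2(w)_x+J\mathcal N_x$ gives the remaining bound. ∎

## 5. Proof of part (ii)

### Step 1. The approximate solution

With $C$ and $P_1$ from Lemma 1, put

$$P(y,w)=P^0(y+\ell Cw,w)+(I,0)Cw,\qquad \mathcal U(y,w)=M+kP_y=U^w(y+\ell Cw).$$

Then $P$ still solves (2), and $\partial_wP(\cdot,0)=Y_0+EC=Y$. Both $P$ and $P_y$ are $C^3$, and $P_1\in C^4$ by (4).

Treating $y,x,t$ as independent variables, define

$$Z=P(y,w(x,t))+P_1(y)w_x(x,t),\qquad u^a=M+kZ_y+Z_x,$$

$$R=(I,Z_y)(\Gamma-w_x)+Z_t-Z_{xx}-2kZ_{xy}-k^2Z_{yy}+f(u^a).$$

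Substitute $\Gamma=-H(w)+D_0w_x+r$ and $w_t=-Aw_x+(w_t+Aw_x)$. This gives

$$R=\mathcal R(y,w,w_x,\beta)-\partial_w^2P(w_x,w_x),$$

where $\mathcal R$ is $C^2$ and periodic in $y$.

There are two cancellations. By (2), $\mathcal R(y,w,0,0)=0$. By (4), the derivative of $\mathcal R$ with respect to $w_x$ at $(y,0,0,0)$ is

$$E(D_0-I)-YA-2Y'-P_1''+df(U)(P_1'+Y)=0.$$

Hence, uniformly in $y$,

$$|R|\lesssim(|w|+|w_x|)|w_x|+|\beta|,\qquad |R_y|+|R_x|\lesssim|w_x|+|\beta|+|\beta_x|.$$

Let $\Phi$ be any phase with $|\Phi_x|\le2$, and let $R^\Phi=R(\Phi(x,t),x,t)$. By (14) and Lemma 3,

$$\|R^\Phi\|_1\lesssim\varepsilon\langle t\rangle^{-1+\eta},\qquad \|R^\Phi\|_2\lesssim\varepsilon\langle t\rangle^{-5/4},\qquad \|\partial_xR^\Phi\|_2\lesssim\varepsilon\langle t\rangle^{-3/4}.\tag{15}$$

### Step 2. A semilinear system for the error

We seek $V=(z,\varphi)$ such that

$$u=M+\partial_x\big[Z(\Phi,x,t)+z\big],\qquad \Phi=\Theta+\varphi.\tag{16}$$

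From now on, $Z$, its partial derivatives and $u^a$ are evaluated at $y=\Phi$. Thus $u=u^a+v$ with $v=(I,Z_y)V_x$.

Use $M_t=(I,0)\Gamma_x$ and $\Theta_t-\Theta_{xx}=\ell(\Gamma-w_x)$. The chain rule then shows that $u_t+f(u)_x-u_{xx}$ is the $x$-derivative of the left side of

$$(I,Z_y)(V_t-V_{xx})+f(u^a+v)-f(u^a)-2(kZ_{yy}+Z_{xy})\varphi_x-Z_{yy}\varphi_x^2+R^\Phi=0.\tag{17}$$

We impose these $n$ equations, and close the system with

$$\varphi_t-\varphi_{xx}=U'(\Phi)\cdot v.\tag{18}$$

Together, (17) and (18) have the form

$$V_t-V_{xx}+G(\Phi,w,w_x,w_{xx},V_x)=-(R^\Phi,0).\tag{19}$$

The function $G$ is $C^2$, periodic in its first argument, and zero when $V_x=0$. By (10), its derivative with respect to $V_x$ at $(y,0,0,0,0)$ is $\mathcal A(y)$. For bounded arguments, therefore,

$$|G-\mathcal A(\Phi)V_x|\lesssim b\,|V_x|,\qquad b:=|w|+|w_x|+|w_{xx}|+|\Gamma|+|V_x|.\tag{20}$$

Choose

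$$V(0)=\partial_x\mathcal KW_0+\big(P(\Psi_0,0)-Z(\Psi_0,\cdot,0),\ 0\big).$$

Then $\varphi(0)=(1-J)\Psi_0$, so $\Phi(0)=\Psi_0$. Formula (16) gives

$$u(0)=(I,0)W_0+\Psi_0'\,U(\Psi_0)=u_0.$$

This identity is the origin of the datum (6).

The difference $P(y,0)-Z$ and its first two $y$-derivatives are $O(|w|+|w_x|)$. Since $w(0)=JW_0$, it follows that $\|V(0)\|_{L^1\cap H^2}\lesssim\varepsilon$.

The nonlinearity in (19) is continuous in $t$ and Lipschitz from bounded sets of $H^2$ to $H^1$. For the term $\partial_w^2P(w_x,w_x)$ this uses $P_y\in C^3$. The usual heat-semigroup argument gives a maximal solution

$$V\in C([0,T_*);H^2)\cap L^2_{\rm loc}([0,T_*);H^3).$$

It is classical for $t>0$, and continues as long as its $H^2$ norm stays bounded. Formula (16) then defines the bounded solution of (1) with datum $u_0$.

### Step 3. The nonlinear estimate

For $T<T_*$, let

$$\nu=\nu(T)=\sup_{t\le T}\langle t\rangle^{3/4-\eta}\|V_x(t)\|_{H^1}.$$

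Suppose that $\nu$ is below a small fixed constant. Then $\frac12\le\Phi_x\le2$ and $\|\Phi_{xx}\|_2\lesssim1$. We may write $V(x,t)=\tilde V(\Phi(x,t),t)$, and $\|\tilde V_y\|_{H^1}\lesssim\|V_x\|_{H^1}$.

Equation (19) becomes $\tilde V_t=\mathcal L\tilde V+N$, where

$$N=(\Phi_x^2-1)\tilde V_{yy}-(\Phi_t-\Phi_{xx})\tilde V_y+(\mathcal A\tilde V_y-G)-(R^\Phi,0).$$

Both $\Phi_x-1$ and $\Phi_t-\Phi_{xx}=\ell(\Gamma-w_x)+U'\cdot v$ are $O(b)$. By (20),

$$|N|\lesssim b\,(|\tilde V_y|+|\tilde V_{yy}|)+|R^\Phi|.$$

We have $\|b\|_2\lesssim(\varepsilon+\nu)\langle t\rangle^{-1/4}$ and $\|b\|_\infty\lesssim(\varepsilon+\nu)\langle t\rangle^{-1/2}$. With (15), this shows that Lemma 2 applies with $\delta\lesssim\varepsilon+\nu^2$. It gives

$$\|V\|_2\lesssim\varepsilon+\nu^2,\qquad \|V_x\|_2\lesssim(\varepsilon+\nu^2)\langle t\rangle^{-3/4+\eta}.\tag{21}$$

For the second derivative we return to (19). Since $|\partial_x[G]|\lesssim|V_x|+|V_{xx}|$, the heat energy estimate and (15) give

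$$\frac d{dt}\|V_{xx}\|_2^2+\|V_{xxx}\|_2^2\lesssim\|V_x\|_{H^1}^2+\varepsilon^2\langle t\rangle^{-3/2}.$$

Using $\|V_{xx}\|_2^2\le\|V_x\|_2\|V_{xxx}\|_2$ and Young's inequality, we obtain

$$\frac d{dt}\|V_{xx}\|_2^2+\|V_{xx}\|_2^2\lesssim\|V_x\|_2^2+\varepsilon^2\langle t\rangle^{-3/2}.$$

Gronwall's lemma and (21) yield $\nu\lesssim\varepsilon+\nu^2$.

The function $\nu(T)$ is continuous and $\nu(0)\lesssim\varepsilon$. For small $\varepsilon$ it follows that $\nu(T)\lesssim\varepsilon$ for all $T<T_*$. Hence $T_*=\infty$, and Lemma 2 holds for all time with $\delta\lesssim\varepsilon$.

### Step 4. Reading off the modulation

By Lemma 2, $V=\mathcal O_{1/2-\eta}$ and $V_x=\mathcal O_{1-\eta}$. In particular $\Phi_x-1=\mathcal O_{1/2}$. Put

$$\bar\sigma(x,t)=\sigma(\Theta(x,t),t),\qquad \mu(x,t)=\sigma_y(\Theta(x,t),t).$$

Evaluating at $\Phi$ instead of $\Theta$ changes these functions by at most $|\varphi|\,\|\sigma_y\|_{W^{1,\infty}}=\mathcal O_{3/2-2\eta}$. So, with periodic coefficients evaluated at $\Phi$,

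$$V=\bar\sigma+X\mu+\mathcal O_1,\qquad V_x=(I+X')\mu+\mathcal O_1.\tag{22}$$

Since $Y=EX$,

$$\partial_w\mathcal U(\cdot,0)=E+Y'=E(I+X')+U'\ell X.$$

Also $u^a=\mathcal U(\Phi,w)+\mathcal O_1$ and $v=EV_x+\mathcal O_1$. Taylor's formula therefore gives

$$\begin{aligned}u&=\mathcal U(\Phi,w)+\partial_w\mathcal U(\Phi,0)\mu-U'\ell X\mu+\mathcal O_1\\&=\mathcal U(\Phi-\ell X\mu,\ w+\mu)+\mathcal O_1.\end{aligned}$$

By (22) and (14), $\Phi-\ell X\mu=\Psi_W+\ell\bar\sigma+\mathcal O_1$. Hence

$$u=U^{w+\mu}(\Psi_W+\vartheta)+\mathcal O_1,\qquad \vartheta:=\ell\bar\sigma+\ell C(w+\mu).\tag{23}$$

Lemma 2, (14) and the chain rule show that

$$\vartheta=\mathcal O_{1/2-\eta},\qquad \vartheta_x=\ell\mu+\mathcal O_1,\qquad \vartheta_t=\mathcal O_{1/2}.$$

Define

$$\Psi=\Psi_W+(1-e^{-t})\vartheta,\qquad \mathcal M=(I,0)(w+\mu).$$

Then $\Psi(0)=\Psi_0$, $\ \Psi=\Psi_W+\vartheta+\mathcal O_1$ and $\mathcal W=w+\mu+\mathcal O_1$. Now (23) gives (7). The bounds on $\mu$ and $\vartheta$, with (5) and (14), give (8) and the first part of (9).

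For the last bound, note that

$$\Theta(t)-\Psi_0=-\varphi(0)+\int_0^t\ell\Gamma\,ds\in H^1.$$

Thus $\Theta(x,t)-x\to h_0(-\infty)$ as $x\to-\infty$. By Lemma 3,

$$\|\Theta-\mathrm{Id}-\psi_\infty\|_\infty\le\|w\|_1+\|h_0'\|_1\lesssim\varepsilon.$$

Since $\|\Psi-\Theta\|_\infty\lesssim\varepsilon$, the theorem is proved. ∎

## 6. Why the printed datum must be corrected

This section is not needed for the proof above. In our normalization, the initial mean printed in [JNRZ, Theorem 1.12] is

$$u_0-U(\Psi_0)+(1/\Psi_0'-1)\,U(\Psi_0).$$

It differs from the one in (6) by

$$\delta_0=\frac{(\Psi_0'-1)^2}{\Psi_0'}\,U(\Psi_0),\qquad\text{and}\qquad\int\delta_0\,dx=\int U\,(h_0')^2\,dy.$$

The two data agree when $h_0$ is constant. In general their masses differ, and this difference persists.

**Proposition.** *Assume the hypotheses of the theorem and (P). Choose $h\in C_c^\infty$ with $m_0:=\int U(h')^2\ne0$. Take $h_0=\tau h$ and $u_0=U\circ\Psi_0$, and let $W^*=(M^*,k^*-1)$ be the Whitham solution with the printed datum. For small $\tau>0$, there is no pair $(\mathcal M,\Psi)$, with $\mathcal W=(\mathcal M,\Psi_x-1)$ uniformly small, such that*

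$$\|u-U^{\mathcal W}(\Psi)\|_2+\|\mathcal W-W^*\|_2=o(t^{-1/4}).\tag{24}$$

Any nonzero $h$ supported close to a point where $U\neq0$ has $m_0\ne0$. The printed theorem, with $\eta<1/2$, would imply (24).

*Proof.* Fix $j$ and let $\chi_t(x)=\exp(-(x-a_jt)^2/t)$. Then

$$\|\chi_t\|_2\lesssim t^{1/4},\qquad \|\chi_t'\|_2\lesssim t^{-1/4},\qquad \|\chi_t''\|_1\lesssim t^{-1/2}.$$

Assume (24), and let $\tilde P$ be a periodic primitive of $P^0(\cdot,0)$. Using (W) for $W^*$, we have in $L^2$

$$u-M^*=\partial_x[P^0(\Psi,W^*)]+o(t^{-1/4}),\qquad P^0(\Psi,W^*)=\partial_x[\tilde P(\Psi)]+O(t^{-1/4}).$$

Two integrations by parts give $\int(u-M^*)\chi_t\to0$. By our theorem, the same argument applies to $W$. Hence

$$\int(M^*-\mathcal M_W)\chi_t\to0.\tag{25}$$

On the other hand, (13) gives $W^*-W=\Sigma(t)(\delta_0,0)+O(\tau^3t^{-1/4})$ in $L^2$. At $\xi=\zeta/\sqrt t$ with $\zeta$ fixed, the symbol of $\Sigma(t)$ is

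$$\sum_le^{-ia_l\zeta\sqrt t-b_l\zeta^2}Q_l+o(1).$$

Apply Parseval's identity and dominated convergence. The terms with $l\ne j$ vanish in the limit by the Riemann–Lebesgue lemma. Thus

$$\int\chi_t\,\Sigma(t)(\delta_0,0)\,dx\to c_j\tau^2Q_j(m_0,0),$$

with $c_j>0$ independent of $\tau$.

Now (25) forces $(I,0)Q_j(m_0,0)=O(\tau)$ for every $j$. Summing over $j$ gives $m_0=O(\tau)$, which is false for small $\tau$. ∎
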